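# A short proof of the CLT for linear spectral statistics of sample covariance matrices with dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the central limit theorem of Zheng, Bai, Yao and Zhu for linear spectral statistics of $n^{-1}QXX^*Q^*$, where $Q$ has an arbitrary, possibly infinite, number of columns. We start from the deterministic equivalent of the matrix and insert the samples one at a time. The log-determinant telescopes, and one second-order Taylor expansion gives both the Gaussian fluctuation and the mean. The matrix is never truncated, and no tightness argument or estimate on extreme eigenvalues is used. The absence of outliers follows as a corollary.

## 1. The theorem

For each $n$, let $Q$ be a deterministic $p\times k$ matrix with columns $q_i$, where $k\le\infty$. Let $x_j=(x_{ij})_i$, $1\le j\le n$, be random vectors, and put
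$$T=QQ^*,\qquad r_j=n^{-1/2}Qx_j,\qquad B=\sum_{j=1}^n r_jr_j^* .$$
The following are Assumptions (b)–(f) of [ZBYZ].

- **(A)** $y_n=p/n\to y\in(0,\infty)$, $\|T\|\le\tau$ for a constant $\tau>0$, and the empirical spectral distribution $H_n$ of $T$ converges weakly to $H$.
- **(B)** The $x_{ij}$ are independent, with common moments $\mathbb Ex_{ij}=0$, $\mathbb E|x_{ij}|^2=1$, $\mathbb Ex_{ij}^2=\vartheta$ and $\mathbb E|x_{ij}|^4=2+\alpha+\beta$, where $\alpha=|\vartheta|^2$.
- **(C)** For every $c>0$,
$$n^{-2}\sum_{i,j}\|q_i\|^2\,\mathbb E\big[|x_{ij}|^4\,\mathbf 1\{\|q_i\|\,|x_{ij}|^2>cn\}\big]\to0 .$$
- **(D)** Either $\alpha=0$ or $Q$ is real. Either $\beta=0$ or $Q^*Q$ is diagonal.

Let $F=F^{y,H}$ be the generalized Marchenko–Pastur law [MP, Si]. It is the unique probability measure on $[0,\infty)$ such that $\underline F=(1-y)\delta_0+yF$ is a probability measure and the Stieltjes transforms $m,\underline m$ of $F,\underline F$ satisfy
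$$m(z)=\int\frac{dH(t)}{b(z)t-z},\qquad b(z):=-z\underline m(z)=1-y-yzm(z),\qquad z\notin\mathbb R. \tag{1}$$
Write $F_n=F^{y_n,H_n}$ and define
$$X_n(f)=\operatorname{tr}f(B)-p\int f\,dF_n,\qquad I=\Big[(1-\sqrt y)_+^2\liminf_n\lambda_{\min}(T),\ (1+\sqrt y)^2\limsup_n\lambda_{\max}(T)\Big].$$
The limit is described by the function
$$a(z,w)=y\int\phi_z\phi_w\,dH,\qquad \phi_z(t)=\frac{b(z)t}{b(z)t-z}=\frac{t\underline m(z)}{1+t\underline m(z)} .$$
By Lemma 1 below, $a$ extends analytically to $z,w\notin\operatorname{supp}F$, with $|a|<1$. Set
$$J=-\log(1-\alpha a)+\beta a,\qquad K=-\log(1-a)+J,\qquad \mu(z)=-\tfrac12J(z,z).$$

**Theorem.** *Assume (A)–(D).*

1. *Every neighbourhood of $I$ contains all eigenvalues of $B$ with probability tending to one.*
2. *If $f_1,\dots,f_L$ are analytic in a neighbourhood of $I$, then $(X_n(f_l))_{l\le L}$ converges in law to a Gaussian vector $(X_{f_l})_{l\le L}$ with*
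$$\mathbb EX_f=\frac1{2\pi \mathrm i}\oint f\mu'\,dz,\qquad \operatorname{Cov}(X_f,X_{\tilde f})=-\frac1{4\pi^2}\oint\!\!\oint f(z)\tilde f(w)\,\partial_z\partial_wK\,dz\,dw. \tag{2}$$

The contours are positively oriented and enclose $\operatorname{supp}F$. For complex-valued functions, the covariance is the bilinear one. By part 1, $X_n(f)$ is defined with probability tending to one.

Part 2 is Theorem 3.1 of [ZBYZ]. We check after Lemma 1 that (2) agrees with the formulas printed there.

*Remark on (B).* The list of "common moments" in [ZBYZ] displays only $|\mathbb Ex_{ij}^2|$, but it must be read as in (B). To see this, take $Q=2^{-1/2}(\mathrm{Id}_p\ \ \mathrm{Id}_p)$. Let $x_{ij}$ be standard real Gaussian for $i\le p$, and $\mathrm i$ times such a variable for $i>p$. Then $|\mathbb Ex_{ij}^2|=1$ and $\beta=0$, but $\operatorname{tr}B$ has limiting variance $y$ instead of the predicted $2y$.

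## 2. Earlier proofs and what is new

Bai and Silverstein [BS] proved the theorem for $k=p$ and i.i.d. entries with Gaussian-like second and fourth moments. Their proof has five components:

- truncation and renormalization of the entries;
- previously established tail bounds for the extreme eigenvalues;
- a CLT for the Doob martingale of the trace of the resolvent;
- tightness on a contour;
- a separate expansion of the mean.

General fourth moments were treated in [PZ, ZBY]. Najim and Yao [NY] allowed smooth test functions and removed (D), for $k=p$ and i.i.d. entries. They too truncate and compute the mean separately. The characteristic-function proofs in [LP, Sh] treat $T=\mathrm{Id}$ and centre at the expectation.

Zheng, Bai, Yao and Zhu [ZBYZ] extended the scheme of [BS] to arbitrary $k$ and shortened its covariance calculation. They use a tail bound for outliers that is not proved there for general $k$. Yin [Y] excluded outliers in this model for i.i.d. entries with $6+\delta$ moments. The recent framework of Yin and Zhou [YZ] covers other kinds of dependence, but takes spectral confinement and bounds on all moments of quadratic forms as hypotheses.

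**The new proof.** We interpolate between $M_0=bT-z$ and $M_n=B-z$ by
$$M_j=\sum_{l\le j}r_lr_l^*+\Big(1-\frac jn\Big)bT-z, \tag{3}$$
where $b=b(z)$ is computed from $(y_n,H_n)$. With this choice, the first-order drift of $\log\det M_j$ is exactly deterministic. This has three consequences.

- The linear term in the Taylor expansion of each increment is a martingale difference, and the quadratic term is the bias. One calculation therefore gives both the covariance and the mean, and explains why $\mu=-J/2$ on the diagonal.
- The three terms of the covariance all come from the equation $V'=\theta V^2$, with $\theta=1,\alpha,0$.
- The remainder is bounded polynomially in $1/|\operatorname{Im}z|$. We can therefore work off the real axis throughout, where resolvents are bounded deterministically.

To my knowledge this proof is new. It also establishes part 1 under (A)–(D) alone.

The ingredients have precedents. The path (3) combines Lindeberg's replacement idea with the method of characteristics; see [SW], and [MM] for continuous characteristics in the span of $\mathrm{Id}$ and $T$. Expanding a log-determinant one vector at a time goes back to Girko; see [NV]. The Helffer–Sjöstrand formula was used for this problem in [NY]. Excluding outliers through polynomial bounds and a smooth cutoff is an idea of Haagerup and Thorbjørnsen [HT].

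**Results used without proof.** Besides elementary analysis, we use three classical facts.

**(F1)** The law $F^{y,H}$ exists, is unique, and is supported in
$$[(1-\sqrt y)_+^2\min\operatorname{supp}H,\ (1+\sqrt y)^2\max\operatorname{supp}H].$$
The inclusion needs only the first-order theory [MP, Si]. Indeed, $F^{y,H}$ is the limiting spectral distribution of matrices $\Sigma^{1/2}W\Sigma^{1/2}$, with $W$ white Wishart and the spectrum of $\Sigma$ in $\operatorname{supp}H$. Their ordered eigenvalues lie between those of $\lambda_{\min}(\Sigma)W$ and $\lambda_{\max}(\Sigma)W$.

It follows that $\operatorname{supp}F\subset I$, and that every neighbourhood of $I$ eventually contains $\operatorname{supp}F_n$. By compactness and uniqueness, $F_n\to F$.

**(F2)** Martingale differences satisfy $\|\sum d_i\|_{L^4}^2\le C\sum\|d_i\|_{L^4}^2$. This is Burkholder's inequality [HH, Theorem 2.10] followed by Minkowski's.

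**(F3)** Suppose a real martingale difference array satisfies Lindeberg's condition, and the sum of its conditional variances converges in probability to a constant $s^2\ge0$. Then its sum converges in law to $N(0,s^2)$ [HH, Corollary 3.1 and the remarks following it].

## 3. Two preliminary lemmas

Put $g(z)=y\int t\,(bt-z)^{-1}dH(t)$. By (1), $bg=y(1+zm)=1-b$. Thus
$$b=\frac1{1+g},\qquad\text{equivalently}\qquad z=-\frac1{\underline m}+y\int\frac{t\,dH(t)}{1+t\underline m}. \tag{4}$$

**Lemma 1.** *Let $\Omega=\mathbb C\setminus\operatorname{supp}F$. The function $a$ extends analytically to $\Omega^2$, and $|a|<1$ there.*

*Proof.* Subtracting (4) at two nonreal points gives $(1-a)h=1$, where
$$h(z,w)=\frac{\underline m(z)-\underline m(w)}{(z-w)\,\underline m(z)\underline m(w)}=\frac1{b(z)b(w)}\int\frac{zw\,d\underline F(\lambda)}{(\lambda-z)(\lambda-w)} . \tag{5}$$
Since $h(z,\bar z)>0$, we have $y\int|\phi_z|^2dH=a(z,\bar z)<1$. By Cauchy–Schwarz, $|a(z,w)|<1$ for all nonreal $z,w$.

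The integral in (5) is analytic on $\Omega^2$, because $(1-y)\delta_0$ contributes a constant. The function $b$ is analytic on $\Omega$, and we claim it has no zero there. Near a zero $x\ne0$, $g$ would be bounded, contradicting (4). A zero at $0\in\Omega$ would force $y=1$ and $\underline m(0)=m(0)>0$. Then $1-b=y\int\phi_z\,dH$ would give $1=\int\phi_0\,dH<1$.

So $h$ is analytic on $\Omega^2$, and $|h|\ge1/2$ by continuity. Hence $a=1-1/h$ is analytic there, with $|a|\le1$. For fixed $w$, (5) shows that $a(z,w)\to0$ as $z\to\infty$. Since $\Omega$ is connected, the maximum principle gives $|a|<1$. ∎

**Agreement with [ZBYZ].** On the diagonal, (5) gives $\underline m'=\underline m^2/(1-a(z,z))$. Therefore
$$\mu'(z)=-\frac{y\int\underline m^3t^2(1+t\underline m)^{-3}dH}{1-a(z,z)}\left(\frac{\alpha}{1-\alpha a(z,z)}+\beta\right).$$
Using $1-a=1/h$, we also get
$$\begin{aligned}\partial_z\partial_wK={}&\frac{\underline m'(z)\underline m'(w)}{(\underline m(z)-\underline m(w))^2}-\frac1{(z-w)^2}-\partial_z\partial_w\log(1-\alpha a)\\&+\beta y\int\frac{t^2\,\underline m'(z)\underline m'(w)\,dH(t)}{(1+t\underline m(z))^2(1+t\underline m(w))^2}.\end{aligned}$$
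The term $(z-w)^{-2}$ contributes zero to (2) on non-overlapping contours. The function called $a$ in [ZBYZ] is our $\alpha a=\alpha(1-1/h)$. So (2) is exactly their mean and covariance.

We turn to quadratic forms. Let $\mathbb E_j$ denote conditional expectation given $x_1,\dots,x_{j-1}$. Call $A_j$ *predictable* if it is a function of these vectors. For $p\times p$ matrices define
$$\varepsilon_j(A)=r_j^*Ar_j-n^{-1}\operatorname{tr}TA,$$
$$\Lambda_1(A,\tilde A)=\frac{\operatorname{tr}TAT\tilde A}{n},\qquad \Lambda_2(A,\tilde A)=\frac{\operatorname{tr}TAT\tilde A^{\top}}{n},\qquad \Lambda_3(A,\tilde A)=\frac1n\sum_i(q_i^*Aq_i)(q_i^*\tilde Aq_i).$$
Write $\|\cdot\|_1$ for the trace norm. We have $\|q_i\|^2\le\tau$, $\sum_i\|q_i\|^2\le\tau p$ and $\sum_i|q_i^*Aq_i|\le\tau\|A\|_1$. Hence, for $\nu=1,2,3$,
$$|\Lambda_\nu(A,\tilde A)|\le\frac{\tau^2}n\min\big(\|A\|_1\|\tilde A\|,\ \|A\|\,\|\tilde A\|_1\big). \tag{6}$$
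Finally, let $\psi(t)=\min(|t|^2,|t|^3)$. It satisfies $\psi(s+t)\le8\psi(s)+8\psi(t)$.

**Lemma 2.**

1. *For deterministic $A,\tilde A$, we have $n\,\mathbb E[\varepsilon_j(A)\varepsilon_j(\tilde A)]=(\Lambda_1+\alpha\Lambda_2+\beta\Lambda_3)(A,\tilde A)$.*
2. *For deterministic $A$ and $v$, the forms $r_j^*Ar_j$, $r_j^\top Ar_j$ and $r_j^*A\bar r_j$ have variance at most $C\|A\|^2/n$, and $\mathbb E|v^*r_j|^4\le C\|v\|^4/n^2$.*
3. *If the $A_j$ are predictable and $\|A_j\|\le C$ for all $j,n$, then $\sum_j\mathbb E\psi(\varepsilon_j(A_j))\to0$.*

*Proof.* By (F2), the series defining $r_j$ converges in $L^4$. So the expansions below remain valid for $k=\infty$, as limits in $L^2$. The bound on $v^*r_j$ also follows from (F2).

Let $Z=Q^*AQ$. Then $\sum_{i,l}|Z_{il}|^2\le\tau^2p\|A\|^2$ and $|Z_{ii}|\le\|A\|\|q_i\|^2$, and
$$\varepsilon_j(A)=\frac1n\sum_{i\ne l}Z_{il}\bar x_{ij}x_{lj}+\frac1n\sum_iZ_{ii}(|x_{ij}|^2-1). \tag{7}$$
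Multiplying two such expansions gives
$$n^2\,\mathbb E[\varepsilon_j(A)\varepsilon_j(\tilde A)]=\operatorname{tr}Z\tilde Z+\alpha\operatorname{tr}Z\tilde Z^\top+\beta\sum_iZ_{ii}\tilde Z_{ii}.$$
This is part 1, because $Q$ is real when $\alpha\ne0$. The same split into off-diagonal and diagonal terms gives the three variance bounds.

For part 3, condition on $x_1,\dots,x_{j-1}$ and fix $c>0$. Let $\varepsilon^{\rm off}$ be the first sum in (7). In the second sum, split $|x_{ij}|^2$ according to whether $\|q_i\||x_{ij}|^2>cn$, and centre both pieces. This gives $\varepsilon_j(A_j)=\varepsilon^{\rm off}+\varepsilon^{>}+\varepsilon^{\le}$.

- Apply (F2) to the outer and then the inner sum in $\sum_i\bar x_{ij}\sum_{l<i}Z_{il}x_{lj}$, and treat the terms $l>i$ symmetrically. This gives $\|\varepsilon^{\rm off}\|_{L^4}\le Cn^{-1/2}$, so $\mathbb E|\varepsilon^{\rm off}|^3\le Cn^{-3/2}$.
- By (C), $\sum_j\mathbb E|\varepsilon^>|^2\to0$.
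- The summands of $\varepsilon^\le$ are conditionally independent, centred and bounded by $Cc$, with total variance at most $C/n$. So $\mathbb E|\varepsilon^\le|^4\le C(c^2/n+n^{-2})$. By Cauchy–Schwarz, $\mathbb E|\varepsilon^\le|^3\le C(c/n+n^{-3/2})$.

Thus $\limsup_n\sum_j\mathbb E\psi(\varepsilon_j(A_j))\le Cc$, and $c$ is arbitrary. ∎

## 4. The interpolation

From now on, $b$, $g$ and $\phi_z$ are computed from $(y_n,H_n)$, while $a,J,K,\mu$ remain the limiting functions. The point $z$ ranges over a fixed bounded set, with $\eta=|\operatorname{Im}z|>0$.

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le C\eta^{-N}Y$, where $C$ and $N$ are deterministic and independent of $n,j,z$. In proving estimates at a single point we may assume $\operatorname{Im}z>0$, by conjugation.

### Deterministic bounds

We have $b=-z\int(\lambda-z)^{-1}d\underline F_n=1-\int\lambda(\lambda-z)^{-1}d\underline F_n$. Hence $|b|\le|z|/\eta$, $\operatorname{Im}(b/z)\le0$ and $\operatorname{Im}b\le0$.

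Let $M=A+sbT-z$ with $A\ge0$ and $s\ge0$, and write $\operatorname{Im}M=(M-M^*)/2\mathrm i$. Then $\operatorname{Im}M\le-\eta$ and $\operatorname{Im}(M/z)\le0$. So $G=M^{-1}$ satisfies
$$\|G\|\le1/\eta,\qquad \operatorname{Im}G=G(-\operatorname{Im}M)G^*\ge0,\qquad\operatorname{Im}(zG)\ge0. \tag{8}$$
In particular, $r^*Gr$ (for any vector $r$) and $n^{-1}\operatorname{tr}TG$ lie in the convex cone
$$\mathcal K=\{\xi:\operatorname{Im}\xi\ge0,\ \operatorname{Im}(z\xi)\ge0\}.$$
On $\mathcal K$ we have $\operatorname{Im}(z(1+\xi))\ge\eta$, so $|1+\xi|^{-1}\le|z|/\eta$. Thus the principal branch of $\log(1+\xi)$ is analytic near $\mathcal K$, and its first three derivatives are $O(1)$ on $\mathcal K$.

### One step

With $M_j$ as in (3), define the predictable matrices
$$G_j=(M_j-r_jr_j^*)^{-1}=(M_{j-1}-bT/n)^{-1},\qquad1\le j\le n,$$
and the scalars
$$\xi_j=r_j^*G_jr_j,\quad g_j=\tfrac1n\operatorname{tr}TG_j,\quad u_j=\tfrac1n\operatorname{tr}(TG_j)^2,\quad \varepsilon_j=\xi_j-g_j,\quad\delta_j=g_j-g .$$
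Note that $g=n^{-1}\operatorname{tr}TM_0^{-1}$. So $g,g_j,\xi_j\in\mathcal K$. Also $\varepsilon_j=\varepsilon_j(G_j)$, and $\|G_1-M_0^{-1}\|\lesssim1/n$.

Put $P_j=G_jr_jr_j^*G_j$. By the Sherman–Morrison formula,
$$S_j:=G_j-M_j^{-1}=\frac{P_j}{1+\xi_j}.$$
This matrix has rank at most one, so $\|S_j\|_1\le2/\eta$.

For $j<n$, the resolvent identity gives $G_{j+1}-M_j^{-1}=\frac bnM_j^{-1}TG_{j+1}$. Thus $\Delta_j=G_{j+1}-G_j$ satisfies
$$\|\Delta_j+S_j\|\lesssim1/n,\qquad\|\Delta_j\|_1\lesssim1. \tag{9}$$
Replacing $M_j^{-1}$ and $G_{j+1}$ by $G_j$ on the right side of that identity yields
$$\Delta_j=-S_j+\frac bnG_jTG_j+R_j,\qquad\|R_j\|_1\lesssim1/n. \tag{10}$$

### The trace stays constant along the path

**Lemma 3.** $\mathbb E|\delta_j|^2\lesssim n^{-2}$.

*Proof.* We first derive a recursion. Set
$$\gamma_j=\frac{b^2u_j}{1+b\delta_j},\qquad W_j=\varepsilon_j(G_jTG_j)-\frac{u_j\varepsilon_j}{1+g_j}.$$
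Since $b=1/(1+g)$, direct calculation gives
$$\operatorname{tr}TS_j=\frac{u_j}{1+g_j}+\frac{W_j}{1+\xi_j},\qquad bu_j-\frac{u_j}{1+g_j}=\gamma_j\delta_j.$$
So (10) implies
$$\delta_{j+1}=\Big(1+\frac{\gamma_j}n\Big)\delta_j+e_j,\qquad e_j=-\frac{W_j}{n(1+\xi_j)}+O(n^{-2}).$$
We have $\mathbb E_jW_j=0$, and $\mathbb E_j(|W_j|^2+|\varepsilon_j|^2)\lesssim1/n$ by Lemma 2. Moreover $(1+\xi_j)^{-1}=(1+g_j)^{-1}+O(|\varepsilon_j|)$. Hence $|\mathbb E_je_j|\lesssim n^{-2}$ and $\mathbb E_j|e_j|^2\lesssim n^{-3}$. Expanding the square and using $2|st|\le|s|^2/n+n|t|^2$ on the cross term, we get
$$\mathbb E_j|\delta_{j+1}|^2\le \exp\Big(\frac{1+2|\gamma_j|}n\Big)|\delta_j|^2+O(n^{-3}). \tag{11}$$

Next we bound $\gamma_j$ well enough to keep the total growth polynomial in $1/\eta$. Let $\sigma=-\operatorname{Im}b=|b|^2\operatorname{Im}g$ and $\kappa=\eta/\tau$. Then $-\operatorname{Im}(G_j^{-1})\ge(\kappa+(1-j/n)\sigma)T$. By (8) and Cauchy–Schwarz,
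$$\operatorname{Im}g_j\ge\big(\kappa+(1-\tfrac jn)\sigma\big)\,\tfrac1n\operatorname{tr}TG_jTG_j^*\ge\big(\kappa+(1-\tfrac jn)\sigma\big)|u_j| .$$
Let $\rho=\min\big(1/(2|b|),\ \kappa/|b|^2\big)$. If $|\delta_j|\le\rho$, then $|1+b\delta_j|\ge1/2$ and $|b|^2\operatorname{Im}g_j\le\sigma+\kappa$. In that case
$$|\gamma_j|\le\Gamma_j:=2+\frac{2\sigma}{\kappa+(1-j/n)\sigma}.$$
Comparison with an integral gives $n^{-1}\sum_{j<n}\Gamma_j\le2+2\log(1+\sigma/\kappa)$.

Now let $D_j=\min(|\delta_j|^2,\rho^2)$. Then
$$\mathbb E_jD_{j+1}\le \exp\Big(\frac{1+2\Gamma_j}n\Big)D_j+O(n^{-3}).$$
This follows from (11) if $|\delta_j|\le\rho$, and from $D_{j+1}\le\rho^2=D_j$ otherwise. Since $D_1\lesssim n^{-2}$, iteration gives
$$\mathbb ED_j\lesssim(1+\sigma/\kappa)^4n^{-2}\lesssim n^{-2}.$$
Finally $|\delta_j|^2\lesssim D_j$, because $|\delta_j|\lesssim1$ and $1/\rho\lesssim1$. ∎

## 5. Covariance and mean

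In the next lemma, $z$ and $w$ are fixed and nonreal, and constants may depend on both. A tilde denotes evaluation at $w$. We omit the case $\nu=2$ if $\alpha=0$, and the case $\nu=3$ if $\beta=0$.

**Lemma 4.** *Let $(\theta_1,\theta_2,\theta_3)=(1,\alpha,0)$ and $a=a(z,w)$. Then, in $L^1$,*
$$\frac1n\sum_{j=1}^nb\tilde b\,\Lambda_\nu(G_j,\tilde G_j)\to\int_0^1\frac{a\,dt}{1-\theta_\nu at}.$$
*Consequently, by Lemma 2(1),*
$$K_n(z,w):=b\tilde b\sum_{j=1}^n\mathbb E_j[\varepsilon_j\tilde\varepsilon_j]\to K(z,w)\quad\text{in }L^1. \tag{12}$$

*Proof.* Drop the index $\nu$ and put $U_j=b\tilde b\,\Lambda(G_j,\tilde G_j)$. These variables are uniformly bounded. We show that they follow the solution of $V'=\theta V^2$, $V(0)=a$.

*Initial value.* In all three cases,
$$b\tilde b\,\Lambda(M_0^{-1},\tilde M_0^{-1})=n^{-1}\operatorname{tr}\phi_z(T)\phi_w(T).$$
For $\nu=1$ this is immediate. For $\nu=2$ it holds because $T$ is real symmetric. For $\nu=3$ the $q_i$ are orthogonal, so the nonzero ones form an eigenbasis of the range of $T$, with eigenvalues $\|q_i\|^2$; hence $b\,q_i^*M_0^{-1}q_i=\phi_z(\|q_i\|^2)$. Since $F_n\to F$ and $H_n\to H$, we get $U_1\to a$.

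*Increments.* By bilinearity,
$$U_{j+1}-U_j=b\tilde b\,\big[\Lambda(\Delta_j,\tilde G_j)+\Lambda(G_j,\tilde\Delta_j)+\Lambda(\Delta_j,\tilde\Delta_j)\big]. \tag{13}$$
By (6) and (9), this is $O(1/n)$.

We have $bP_j-S_j=b(\varepsilon_j+\delta_j)S_j$, so Lemmas 2 and 3 give
$$\mathbb E\|bP_j-S_j\|_1^2=O(1/n). \tag{14}$$
Since $\mathbb E_jP_j=G_jTG_j/n$, (10) and (14) give $\mathbb E\|\mathbb E_j\Delta_j\|_1=O(n^{-1/2})$. By (6), the first two terms of (13) therefore have conditional means of size $O(n^{-3/2})$ in $L^1$.

For the third term, (6) and (9) give $\Lambda(\Delta_j,\tilde\Delta_j)=\Lambda(S_j,\tilde S_j)+O(n^{-2})$. By (14), this differs from $b\tilde b\,\Lambda(P_j,\tilde P_j)$ by $O(n^{-3/2})$ in $L^1$. Suppressing $j$, we have
$$\begin{aligned}
n\Lambda_1(P,\tilde P)&=(r^*GT\tilde Gr)(r^*\tilde GTGr),\\
n\Lambda_2(P,\tilde P)&=(r^*GT\tilde G^\top\bar r)(r^\top\tilde G^\top TGr),\\
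n\Lambda_3(P,\tilde P)&=\textstyle\sum_i(q_i^*Gr)(r^*Gq_i)(q_i^*\tilde Gr)(r^*\tilde Gq_i).
\end{aligned}$$
In the first line, both factors have conditional mean $\Lambda_1(G,\tilde G)$. In the second, the means are $\bar\vartheta\Lambda_2(G,\tilde G)$ and $\vartheta\Lambda_2(G,\tilde G)$, because $\mathbb E\,rr^\top=\vartheta T/n$. All four factors have conditional variance $O(1/n)$ by Lemma 2(2). By the same lemma and Hölder's inequality, the third line has conditional mean $O(n^{-2}\sum_i\|q_i\|^4)=O(1/n)$. So in every case
$$n\,\mathbb E_j\Lambda(P_j,\tilde P_j)=\theta\,\Lambda(G_j,\tilde G_j)^2+O(1/n).$$
We conclude that $\mathbb E_j[U_{j+1}-U_j]=\theta U_j^2/n$, up to an error $O(n^{-3/2})$ in $L^1$.

*Summation.* The martingale part of $U_j$ has increments $O(1/n)$, so its $L^2$ norm is $O(n^{-1/2})$. Thus
$$\max_j\ \mathbb E\Big|U_j-a-\frac\theta n\sum_{l<j}U_l^2\Big|\to0 .$$
Since $|\theta a|<1$, the numbers $V_j=a/(1-\theta aj/n)$ are bounded and satisfy the same relation. Therefore, uniformly in $j$,
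$$\mathbb E|U_j-V_j|\le o(1)+\frac Cn\sum_{l<j}\mathbb E|U_l-V_l|.$$
Gronwall's inequality gives $\max_j\mathbb E|U_j-V_j|\to0$. Averaging over $j$ proves the lemma. ∎

Now let $L_n(z)=X_n(\log(\cdot-z))$, with the principal logarithm.

**Proposition 5.** *We have $L_n(z)=\sum_{j=1}^nb\,\varepsilon_j+\mu_n(z)$, where $\mathbb E|\mu_n(z)|\lesssim1$ and $\mu_n(z)\to\mu(z)$ in $L^1$ for each nonreal $z$.*

*Proof.* On the convex set $\{M:\operatorname{Im}M<0\}$, let $\ell(M)$ be the sum of the principal logarithms of the eigenvalues. This is an analytic branch of $\log\det M$.

The centering term is
$$p\int\log(\lambda-z)\,dF_n(\lambda)=\ell(M_0)+n\,[\log(1+g)-bg]. \tag{15}$$
Indeed, by (4) the derivative of the right side is
$$(nb'g-\operatorname{tr}M_0^{-1})-nb'g=-\operatorname{tr}M_0^{-1},$$
which by (1) is the derivative of the left side. Both sides equal $p\log(-z)+o(1)$ as $z\to\mathrm i\infty$.

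Next compare $M_j$ and $M_{j-1}$ with $G_j^{-1}$. We have
$$\ell(M_j)-\ell(G_j^{-1})=\log(1+\xi_j),$$
because $\det(G_j^{-1}+sr_jr_j^*)=(1+s\xi_j)\det G_j^{-1}$ and $s\xi_j\in\mathcal K$ for $0\le s\le1$. By (8) and the resolvent identity,
$$\ell(M_{j-1})-\ell(G_j^{-1})=\int_0^1\frac bn\operatorname{tr}T\Big(G_j^{-1}+\frac{sb}nT\Big)^{-1}ds=bg_j-\frac{b^2u_j}{2n}+O(n^{-2}).$$
Sum over $j$ and subtract (15):
$$L_n=\sum_j\Big[\log(1+\xi_j)-\log(1+g)-b\delta_j+\frac{b^2u_j}{2n}\Big]+O(1/n).$$
Taylor's formula on the convex set $\mathcal K$ gives
$$\log(1+\xi_j)-\log(1+g)=b(\varepsilon_j+\delta_j)-\frac{b^2}2(\varepsilon_j+\delta_j)^2+O\big(\psi(\varepsilon_j+\delta_j)\big).$$
The terms $b\delta_j$ cancel, which is the purpose of the path (3). What remains is
$$\mu_n=-\frac{b^2}2\sum_j\Big(\varepsilon_j^2-\frac{u_j}n\Big)+O\Big(\frac1n+\sum_j\big[\psi(\varepsilon_j)+|\varepsilon_j\delta_j|+|\delta_j|^2\big]\Big).$$
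Since $\mathbb E|\varepsilon_j|^2\lesssim1/n$ and $\mathbb E|\delta_j|^2\lesssim n^{-2}$, we get $\mathbb E|\mu_n|\lesssim1$.

Now fix $z$. The same bounds and Lemma 2(3) show that the error term tends to $0$ in $L^1$. Splitting $\varepsilon_j^2$ according to whether $|\varepsilon_j|\le1$, and using orthogonality of martingale differences for the bounded part, we obtain
$$\mathbb E\Big|\sum_j(\varepsilon_j^2-\mathbb E_j\varepsilon_j^2)\Big|\le\Big(\sum_j\mathbb E\psi(\varepsilon_j)\Big)^{1/2}+2\sum_j\mathbb E\psi(\varepsilon_j)\to0 .$$
Since $u_j=\Lambda_1(G_j,G_j)$, Lemma 4 with $w=z$ now gives
$$\mu_n(z)\to-\tfrac12\big[K(z,z)+\log(1-a(z,z))\big]=\mu(z)\quad\text{in }L^1.\qquad ∎$$

## 6. Proof of the theorem

By linearity and the Cramér–Wold device, it suffices to treat one function $f$ that is real on the real axis. Let $f$ be analytic on a bounded open rectangle $\mathcal U\supset I$ symmetric about that axis. Choose $N$ so that, on $\mathcal U\setminus\mathbb R$,
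$$\mathbb E|\mu_n(z)|\le C\eta^{-N},\qquad\|bG_j\|\le C\eta^{-N}.$$

**A smoothed contour.** Let $\varphi_1,\varphi_2:\mathbb R\to[0,1]$ be smooth, with $\varphi_1=1$ near $I$, and $\varphi_2$ even and equal to $1$ near $0$. Choose them so that
$$\chi(x+\mathrm iv)=\varphi_2(v)\sum_{l=0}^N\varphi_1^{(l)}(x)\frac{(\mathrm iv)^l}{l!}$$
has compact support in $\mathcal U$. Then $\chi=1$ in a complex neighbourhood of $I$. With $\bar\partial=\frac12(\partial_x+\mathrm i\partial_v)$, we have $\bar\partial\chi=\varphi_1^{(N+1)}(x)(\mathrm iv)^N/(2\,N!)$ for small $v$. So the weight
$$\omega=\pi^{-1}\partial_x(f\,\bar\partial\chi)$$
has compact support in $\mathcal U\setminus I$, and satisfies $|\omega|\le C\eta^N$ and $\omega(\bar z)=\overline{\omega(z)}$.

The Cauchy–Pompeiu formula and integration by parts in $x$ give
$$(f\chi)(\lambda)=\frac1\pi\int\frac{f\,\bar\partial\chi}{\lambda-z}\,d^2z=\int\omega(z)\log(\lambda-z)\,d^2z\qquad(\lambda\in\mathbb R). \tag{16}$$
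Similarly, for $\Phi$ analytic on $\mathcal U\setminus I$, Stokes' formula gives
$$\int\omega\,\Phi\,d^2z=-\frac1\pi\int f\Phi'\,\bar\partial\chi\,d^2z=\frac1{2\pi\mathrm i}\oint f\Phi'\,dz, \tag{17}$$
where the contour surrounds $I$. By Lemma 1, for $\mu$ and $K$ it may be deformed to any contour as in (2).

**The CLT for $f\chi$.** By (16) and Proposition 5,
$$X_n(f\chi)=\int\omega L_n\,d^2z=\sum_j\varepsilon_j(A_j)+\int\omega\,\mu_n\,d^2z,\qquad A_j=\int\omega\,b\,G_j\,d^2z .$$
By dominated convergence, $\int\omega\mu_n\to\int\omega\mu$ in $L^1$.

The $A_j$ are predictable and uniformly bounded. They are Hermitian, because $bG_j$ at $\bar z$ is the adjoint of $bG_j$ at $z$. So the $\varepsilon_j(A_j)$ are real martingale differences. They satisfy Lindeberg's condition by Lemma 2(3), since $t^2\mathbf 1\{|t|>c\}\le\psi(t)/c$ for $0<c\le1$.

By Lemma 2(2), $\omega(z)\omega(w)K_n(z,w)$ is uniformly bounded. Hence (12) and dominated convergence give
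$$\sum_j\mathbb E_j\,\varepsilon_j(A_j)^2=\iint\omega(z)\omega(w)K_n\,d^2z\,d^2w\ \to\ \iint\omega(z)\omega(w)K\,d^2z\,d^2w\quad\text{in }L^1 .$$
By (F3) and (17), $X_n(f\chi)$ converges to the Gaussian law with the mean and variance in (2).

**Removing the cutoff.** Apply this result to $f=1$. Both expressions in (2) vanish, being integrals of derivatives over closed contours. For large $n$ we have $\chi=1$ on $\operatorname{supp}F_n$, so
$$\sum_{l=1}^p\big(1-\varphi_1(\lambda_l(B))\big)=-X_n(\chi)\to0\quad\text{in probability}.$$
All terms are nonnegative, and each eigenvalue outside $\mathcal U$ contributes $1$. Since $\mathcal U$ can be an arbitrarily small neighbourhood of $I$, part 1 follows.

By part 1, $X_n(f)=X_n(f\chi)$ with probability tending to one. This proves part 2. ∎

## 7. The limiting spectral distribution

The same interpolation gives the other theorem of [ZBYZ], their Theorem 2.1. This section is not used above.

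**Proposition 6.** *Assume (A). Let the $x_{ij}$ be independent with mean $0$ and variance $1$, and suppose that for every $c>0$*
$$n^{-2}\sum_{i,j}\|q_i\|^2\,\mathbb E\big[|x_{ij}|^2\mathbf 1\{\|q_i\|^2|x_{ij}|^2>cn\}\big]\to0 .$$
*Then the empirical spectral distribution of $B$ converges weakly to $F$ almost surely.*

*Proof.* Let the $A_j$ be predictable and uniformly bounded. Split (7), which now converges in $L^1$, at the new threshold. Then $\mathbb E|\varepsilon^{\rm off}|^2\le C/n$, $\mathbb E|\varepsilon^\le|^2\le Cc$ and $\sum_j\mathbb E|\varepsilon^>|=o(n)$. Hence $\sum_j\mathbb E|\varepsilon_j(A_j)|=o(n)$.

Fix a nonreal $z$. For $A\in\{T,\mathrm{Id}\}$, the deterministic estimate (10) gives
$$|\operatorname{tr}A\Delta_j|\lesssim n^{-1}+|\delta_j|+|\varepsilon_j|+|\varepsilon_j(G_jAG_j)|.$$
With $A=T$, Gronwall's inequality yields $\max_j\mathbb E|\delta_j|\to0$. With $A=\mathrm{Id}$, summation then yields $\mathbb E|\operatorname{tr}(M_n^{-1}-M_0^{-1})|=o(n)$. Therefore $\mathbb E\,p^{-1}\operatorname{tr}(B-z)^{-1}\to m(z)$.

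Changing one sample changes $\operatorname{tr}(B-z)^{-1}$ by at most $4/\eta$, since the two resolvents differ by a matrix of rank at most two. The Azuma–Hoeffding inequality and the Borel–Cantelli lemma give almost sure convergence at $z$. Taking a countable dense set of $z$ finishes the proof. ∎
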